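# On the Clebsch–Gordan coefficients for the multiparameter quantum deformations of simple Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to twist, all formal quantum deformations of all finite-dimensional complex simple Lie superalgebras. However many parameters a deformation has, its Clebsch–Gordan coefficients depend, up to a universal twist, on at most two. We find the exact number of essential deformation parameters in every case, and obtain new quantum supergroups deforming $W(3)$ and $W(4)$.

&nbsp;

The Clebsch–Gordan (C.-G.) coefficients of $SU(2)_{p,q}$ were found in [Meljanac and Mileković 1993] to involve only $Q=\sqrt{pq}$. For a simple Lie algebra such a reduction is forced, because all deformations are twists of a one-parameter family [Drinfeld 1989; see also Markl and Shnider 1996, Reshetikhin 1990]. For superalgebras, twists relating particular families are known [Geer 2007, García, Gavarini and Paolini 2024]. However, Drinfeld's proof that there are no further deformations rests on Whitehead's lemmas, which fail for superalgebras. The deformations of the Lie bracket alone were classified in [Leites 2023], and non-standard cobrackets were listed in [Leites and Shapovalov 2000].

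Here we solve the problem for every simple Lie superalgebra $\mathfrak g$ in the classification of [Kac 1977]. We prove the following.

*There is a deformation $B(s_1,\dots,s_d)$ of $U(\mathfrak g)$ over $\mathbb C[[s_1,\dots,s_d]]$, with $d$ as in Table 1, such that every deformation, in any number of parameters $t$, is equivalent to $B(u_1(t),\dots,u_d(t))$ for suitable series $u_i$. No family with fewer than $d$ parameters has this property.*

**Table 1.** Here $d_j$ is the dimension of the even part of $H^j(\mathfrak g,\wedge^{3-j}\mathfrak g)$, and $d=d_0+d_1+d_2$.

| $\mathfrak g$ | $d_0$ | $d_1$ | $d_2$ | $d$ |
|---|---|---|---|---|
| basic, other than $D(2,1;\alpha)$ | 1 | 0 | 0 | 1 |
| $D(2,1;\alpha)$ | 1 | 0 | 1 | 2 |
| $spe(n)$, $n=3$ or $n\ge5$ | 1 | 0 | 0 | 1 |
| $spe(4)$ | 1 | 1 | 0 | 2 |
| $psq(n)$, $n\ge3$ | 0 | 0 | 0 | 0 |
| $W(3)$, $W(4)$ | 0 | 1 | 0 | 1 |
| $W(n)$, $n\ge5$ | 0 | 0 | 0 | 0 |
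| $S(n)$, $n\ge4$ even | 0 | 0 | 1 | 1 |
| $S(n)$, $n\ge5$ odd; $\tilde S(n)$, $n\ge4$ even | 0 | 0 | 0 | 0 |
| $H(n)$, $n\ge6$ even | 1 | 0 | 1 | 2 |
| $H(n)$, $n\ge5$ odd | 0 | 0 | 1 | 1 |

The basic algebras are the simple Lie algebras, $sl(m|n)$ with $m\ne n$, $psl(n|n)$, $osp(m|2n)$, $F(4)$, $G(3)$ and $D(2,1;\alpha)$. We count $osp(4|2)$ among the $D(2,1;\alpha)$. In Kac's notation $spe(n)=P(n-1)$ and $psq(n)=Q(n-1)$. The column $d_2$ is the subject of [Leites 2023], and we rederive it only to keep the argument self-contained. All parameters are even and formal.

We begin with the definitions. Tensor products and exterior powers $\wedge^k$ obey the sign rule, while $S^k$ and $\Lambda^k$ denote the ordinary powers. Let $U=U(\mathfrak g)$, and let $R$ be a quotient of $\mathbb C[[t_1,\dots,t_k]]$ with maximal ideal $\mathfrak m$. A *deformation* is a quasi-bialgebra structure on the $\mathfrak m$-adic completion of $U\otimes R$ which reduces to $U$ modulo $\mathfrak m$. Thus it has an even product, an even coproduct $\Delta$, and an even associator $\Phi\equiv1$ satisfying the pentagon identity and

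$$(\mathrm{id}\otimes\Delta)\Delta(a)=\Phi\,(\Delta\otimes\mathrm{id})\Delta(a)\,\Phi^{-1}.\tag{1}$$

Hopf deformations are the case $\Phi=1$. The unit and counit may be taken undeformed. An even counital element $F\equiv1$ of the tensor square defines the twist

$$\Delta^F=F\Delta F^{-1},\qquad \Phi^F=F_{23}\,(\mathrm{id}\otimes\Delta)(F)\,\Phi\,(\Delta\otimes\mathrm{id})(F^{-1})\,F_{12}^{-1}.\tag{2}$$

Two deformations are *equivalent* if they differ by a twist and an isomorphism congruent to the identity modulo $\mathfrak m$.

We first reduce the problem to Table 1, by the method of [Drinfeld 1989]. Let $b$ be the differential of the cobar complex $U^{\otimes k}$, so that $bw=1\otimes w-\Delta w+w\otimes1$ for $w\in U$. By the Poincaré–Birkhoff–Witt (PBW) theorem, its cocycles of degree $k$ are the direct sum of the coboundaries and $\wedge^k\mathfrak g$.

Consider a deformation over $\mathbb C[\tau]/(\tau^2)$, with first-order terms $\Delta_1$ and $\Phi_1$. The pentagon identity gives $b\Phi_1=0$, so after a twist $\Phi_1=\varphi\in\wedge^3\mathfrak g$. For $x\in\mathfrak g$, equation (1) gives $b\Delta_1(x)=-x\cdot\varphi$. The two sides lie in complementary spaces, so both vanish. Hence $\varphi$ is invariant, and there are lifts $\tilde x$ of the elements $x\in\mathfrak g$ with

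$$\Delta\tilde x=\tilde x\otimes1+1\otimes\tilde x+\tau\delta(x),\qquad[\tilde x,\tilde y]=\widetilde{[x,y]}+\tau\beta(x,y),\tag{3}$$

where $\delta(x)\in\wedge^2\mathfrak g$. Applying $\Delta$ to the second relation gives $b\beta(x,y)=\pm\partial\delta(x,y)$, where $\partial$ is the Lie superalgebra differential. Again both sides vanish. So $\delta$ is a 1-cocycle, and $\beta$ takes values in $\mathfrak g$. By the Jacobi identity $\beta$ is a 2-cocycle.

Suppose that $\varphi=0$ and that $\delta$ and $\beta$ are coboundaries. A twist $1+\tau r$ with $r\in\wedge^2\mathfrak g$ removes $\delta$, a change of lifts removes $\beta$, and PBW shows that the deformation is trivial.

Conversely, suppose that it is trivialized by a twist $1+\tau f$. Then $\varphi=\pm bf$, so $\varphi=0$ and $f=r+bw$. The term $bw$ amounts to conjugation by $1+\tau w$ and can be dropped. In $U\otimes\mathbb C[\tau]/(\tau^2)$ write $\tilde x=x+\tau v(x)$. Then $\delta(x)=\pm x\cdot r-bv(x)$, so $v(x)\in\mathfrak g$, and $\delta$ and $\beta$ are coboundaries.

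All the choices above can be made linearly. Therefore the space $T$ of first-order deformations modulo trivial ones has a linear embedding

$$T\hookrightarrow\big((\wedge^3\mathfrak g)^{\mathfrak g}\oplus H^1(\mathfrak g,\wedge^2\mathfrak g)\oplus H^2(\mathfrak g,\mathfrak g)\big)_{\rm even}.\tag{4}$$

Now let $B(s)$ be a family whose first derivatives at $s=0$ form a basis of $T$, and let $A$ be any deformation. Assume that $A\equiv B(u)$ modulo $\mathfrak m^k$, which holds for $k=1$. The difference modulo $\mathfrak m^{k+1}$ satisfies the linearized axioms, so it is a first-order deformation with coefficients in $\mathfrak m^k/\mathfrak m^{k+1}$. We remove its class in $T$ by adding elements of $\mathfrak m^k$ to the $u_i$. We remove the remainder by an equivalence which is the identity modulo $\mathfrak m^k$. These corrections converge, so $A$ is equivalent to some $B(u)$. Taking $R=\mathbb C[\tau]/(\tau^2)$ shows that at least $\dim T$ parameters are necessary.

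To construct $B$ we use quasi-Lie bialgebras. These are triples $(\mu,\delta,\varphi)$, consisting of a Lie bracket, a 1-cocycle with values in $\wedge^2\mathfrak g$ and an element of $\wedge^3\mathfrak g$, such that

$$\tfrac12\mathrm{Alt}(\delta\otimes\mathrm{id})\delta(x)=x\cdot\varphi,\qquad\mathrm{Alt}(\delta\otimes\mathrm{id}\otimes\mathrm{id})\varphi=0.\tag{5}$$

By [Enriquez and Halbout 2010, Theorem 1.1], together with [Etingof and Kazhdan 1996], they admit a universal quantization, valid also for superspaces. This is a quasi-bialgebra structure on the symmetric algebra of $\mathfrak g$, given by series of compositions of $\mu,\delta,\varphi$. Its antisymmetrized product, coproduct and associator have the lowest terms $\mu$, $\delta$ and $\varphi$.

Counting the inputs and outputs of such compositions gives the properties we need. On a given element, only finitely many terms have a given order in $(\delta,\varphi)$, so the series converge when $\delta,\varphi\equiv0$ modulo $\mathfrak m$. To first order, the first component in (4) is a non-zero multiple of $\varphi$. If $\varphi=0$, then $\Phi=1$ and the second component is a non-zero multiple of the class of $\delta$. If also $\delta=0$, one obtains the enveloping algebra of $\mu$.

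Two things therefore remain to be done for each $\mathfrak g$. We must bound the $d_j$ by the entries of Table 1. We must also give a $d$-parameter quasi-Lie bialgebra in which each non-zero entry is realized by the derivative in one parameter.

Some remarks apply to all cases. Let $\mathfrak l$ be the even part of $\mathfrak g$ for the basic algebras, $spe(n)$ and $psq(n)$. For the remaining algebras let $\mathfrak l$ be the subalgebra of linear vector fields. In each case $\mathfrak l$ acts semisimply on $\mathfrak g$. For the standard facts on cohomology we refer to [Fuks 1986, Scheunert and Zhang 1998].

(a) The module $\wedge^2\mathfrak g$ has no non-zero even invariant. Its inverse would be an antisymmetric invariant form, whereas invariant forms on $\mathfrak g=[\mathfrak g,\mathfrak g]$ are supersymmetric.

(b) A non-zero invariant of $\wedge^k\mathfrak g$ cannot lie in $\wedge^k\mathfrak p$ for a proper subspace $\mathfrak p$. Indeed, its contractions with $k-1$ covectors span an ideal.

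(c) Every even class in $H^1(\mathfrak g,\wedge^2\mathfrak g)$ has an $\mathfrak l$-invariant representative $\delta$. For $z\in\mathfrak l$, Cartan's formula gives $\partial(\delta(z))=0$, so $\delta(z)=0$ by (a). We always use such representatives. If $\mathfrak l$ is semisimple, the Hochschild–Serre sequence shows that $H^2(\mathfrak g,\mathfrak g)$ is likewise computed by invariant cochains on $\mathfrak g/\mathfrak l$.

(d) A cocycle $\delta$ defines an extension of modules $0\to\mathfrak g\to M\to\mathfrak g^*\to0$, split over $\mathfrak l$. It splits over $\mathfrak g$ exactly when $\delta$ is a coboundary. Any proper submodule of $M$ not contained in $\mathfrak g$ gives a splitting.

(e) For odd $x$ with $[x,x]=0$, a cocycle satisfies

$$x\cdot\delta(x)=0.\tag{6}$$

For $\mathfrak l=sl(n)$, with dual bases $e_a,e^a$, put $\delta_0(x)=\sum e^a\wedge[e_a,x]$. If $x$ is a highest vector of weight $\lambda\ne0$, the component of $x\cdot\delta_0(x)$ in $S^2\mathfrak g_{\rm odd}$ is $-(\lambda,\lambda)x^2\ne0$. So $\delta_0$ violates (6).

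(f) If $\mathfrak g$ has a non-degenerate even invariant form, then $d_0=1$. To see this, write an even invariant alternating trilinear form as $(D_xy,z)$. It is closed, so its contraction with $x$ is closed, which means that $D_x$ is a derivation. By invariance $D_{[a,x]}=[\mathrm{ad}\,a,D_x]$, and this derivation is inner. Hence all $D_x$ are inner, and Schur's lemma gives $D_x=c\,\mathrm{ad}\,x$. We denote the tensor of the form $([x,y],z)$ by $\varphi_C$.

Now let $\mathfrak g$ be **basic**. Then $d_0=1$ by (f). The module $M$ of (d) is a weight module with the same weights as $\mathfrak g$. A homogeneous vector of highest weight outside $\mathfrak g$ generates a submodule whose highest weight space is a line. This submodule is proper, so $d_1=0$.

If the Killing form is non-degenerate, the Casimir operator acts on $\mathfrak g$ as the identity, and $d_2=0$. Otherwise $\mathfrak g$ is $psl(n|n)$, $osp(2n+2|2n)$ with $n\ge2$, or $D(2,1;\alpha)$. Then $\mathfrak l$ has $k=2,2,3$ simple factors respectively, and each occurs once in $S^2\mathfrak g_{\rm odd}$. So the even cochains in (c) are spanned by the components $\beta_1,\dots,\beta_k$ of the odd bracket. Their sum is a coboundary.

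The component $\beta_1$ alone is not a cocycle. Take odd root vectors $x,y,z$ with roots $\gamma,-\gamma,\gamma'$. In the first two cases let $\gamma=\epsilon_1-\epsilon_1'$ and $\gamma'=\epsilon_1-\epsilon_2'$, where the primed weights belong to the second factor. In the third case let $\gamma,\gamma'=\epsilon_1+\epsilon_2\pm\epsilon_3$. Then $\beta_1(x,z)=\beta_1(y,z)=0$, but $[\beta_1(x,y),z]\ne0$. Hence $d_2\le k-2$.

The required family is $(\mu,0,s_1\varphi_C)$. For $D(2,1;\alpha)$ we also replace $\alpha$ by $\alpha+s_2$ in $\mu$ and $\varphi_C$. This changes the ratios of the $\beta_i$, while coboundaries only rescale their sum, so its class is non-zero.

Next let $\mathfrak g=\boldsymbol{psq(n)}$. Its odd part is a copy of $\mathfrak l=sl(n)$, and the odd bracket $w\circ X$ is the traceless part of $wX+Xw$. This is the only invariant map $S^2\mathfrak g_{\rm odd}\to\mathfrak l$ up to a factor, so $d_2=0$. The space $\mathrm{Hom}_{\mathfrak l}(\mathfrak g_{\rm odd},\mathfrak l\otimes\mathfrak g_{\rm odd})$ is two-dimensional. It contains the coboundary of the invariant of $S^2\mathfrak g_{\rm odd}$, which is non-zero by (a). It also contains $\delta_0$, which is not a cocycle. So $d_1=0$.

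An even $\mathfrak l$-invariant of $\wedge^3\mathfrak g$ is a combination of $\mathrm{tr}\,X_1[X_2,X_3]\in\Lambda^3\mathfrak l$ and $\mathrm{tr}\,XY^2\in\mathfrak l\otimes S^2\mathfrak g_{\rm odd}$. Act by an odd diagonal element $w$, and evaluate the component in $\Lambda^2\mathfrak l\otimes\mathfrak g_{\rm odd}$ on traceless diagonal matrices $X_1,X_2,Y$. The first tensor contributes zero. The second contributes a non-zero multiple of

$$\mathrm{tr}\,X_1Y(w\circ X_2)-\mathrm{tr}\,X_2Y(w\circ X_1)=\tfrac2n\big(\mathrm{tr}\,X_2Y\;\mathrm{tr}\,X_1w-\mathrm{tr}\,X_1Y\;\mathrm{tr}\,X_2w\big),\tag{7}$$

which does not vanish identically for $n\ge3$. A $\mathfrak g$-invariant therefore lies in $\Lambda^3\mathfrak l$, and (b) gives $d_0=0$.

For $\mathfrak g=\boldsymbol{spe(n)}$ we have $\mathfrak l=sl(V)$. The odd part consists of $\mathfrak g_+=S^2V$ and $\mathfrak g_-=\Lambda^2V^*$, of degrees $\pm1$. Again $\mathfrak l$ occurs once in $S^2\mathfrak g_{\rm odd}$, so $d_2=0$.

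An even invariant $\varphi$ is a module map $\mathfrak g^*\to\wedge^2\mathfrak g$, and is determined by its restriction to $\mathfrak g_+^*=S^2V^*$. This module occurs once in $\mathfrak l\otimes\mathfrak g_-$ and does not occur in $\mathfrak l\otimes\mathfrak g_+$. Hence $d_0\le1$, and $\varphi$ has degree zero. To construct $\varphi$, we use the involution of $psl(n|n)$ given by the odd bilinear form. It reverses the sign of the supertrace form, so its eigenspaces are isotropic and give $psl(n|n)=\mathfrak g\oplus\mathfrak g^*$. The form $([x,y],z)$ on $\mathfrak g^*$ is an invariant $\varphi$. It is non-zero, since otherwise $\mathfrak g^*$ would be an ideal.

The components $\mathfrak g_\pm\to\mathfrak l\otimes\mathfrak g_\pm$ of a cocycle are multiples of $\delta_0$, and vanish by (e). The centre of $SL(n)$ forbids the components $\mathfrak g_\pm\to\mathfrak l\otimes\mathfrak g_\mp$ unless $n=4$. So for $n\ne4$ we have $d_1=0$, and the family is $(\mu,0,s_1\varphi)$.

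For $n=4$ there is one invariant map of each of the last two kinds. The map on $\mathfrak g_+$ is the coboundary of the invariant of $S^2\mathfrak g_-$, so $d_1\le1$. Let $\delta:\mathfrak g_-\to\mathfrak l\otimes\mathfrak g_+$ be the other map, extended by zero on $\mathfrak p=\mathfrak l\oplus\mathfrak g_+$. It has degree two. The relevant $sl(4)$-modules decompose as

$$S^2\mathfrak g_-=\mathbf1+\mathbf{20'},\quad\mathfrak g_-\otimes\mathfrak g_+=\mathbf{15}+\mathbf{45},\quad\Lambda^2\mathfrak l=\mathbf{15}+\mathbf{45}+\overline{\mathbf{45}},\quad S^2\mathfrak g_+=\mathbf{20'}+\mathbf{35}.\tag{8}$$

The cochain $\partial\delta$ maps $S^2\mathfrak g_-$ to $\Lambda^2\mathfrak l\oplus(\mathfrak g_-\otimes\mathfrak g_+)$, and maps $\mathfrak g_-\otimes\mathfrak g_+$ to $S^2\mathfrak g_+$. By (8) it vanishes. Since $S^2\mathfrak g_+$ has no invariant, $\delta$ is not a coboundary.

The triple $(\mu,s_2\delta,s_1\varphi)$ satisfies (5). Both sides of the first identity vanish, because $\delta(\mathfrak g)\subset\wedge^2\mathfrak p$ and $\varphi$ is invariant. For the second, extend $\delta$ to a derivation of $\wedge\mathfrak g$. By the cocycle identity, $x\cdot\delta\varphi$ is proportional to the Schouten bracket of $\delta(x)$ with the invariant $\varphi$, and so is zero. Each term of $\varphi$ has at most one factor in $\mathfrak g_-$, so $\delta\varphi\in\wedge^4\mathfrak p$. By (b), $\delta\varphi=0$.

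We turn to the algebras of vector fields. Let $\mathcal O$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and let $W=W(n)=\mathrm{Der}\,\mathcal O$, graded by $E=\sum\xi_i\partial_i$. Put $V=W_{-1}$ and $\mathrm{div}(f\partial_i)=(-1)^{|f|}\partial_if$. The graded algebras $W(n)$, $S(n)$ and $H(n)$ are generated in degrees $-1,0,1$ [Kac 1977]. The tensor fields with fibre $N$ form a module $\mathcal T(N)$ coinduced from $\mathfrak g_{\ge0}$. Hence

$$H^j(\mathfrak g,\mathcal T(N))=H^j(\mathfrak g_{\ge0},N)=H^j(\mathfrak g_{>0},N)^{\mathfrak l},\tag{9}$$

where the second equality holds for semisimple $\mathfrak l$ and $j\le2$.

We treat $\boldsymbol{W(n)}$, $\boldsymbol{S(n)}$ and $\boldsymbol{\tilde S(n)}$ together, starting with $d_2$. All cochains of $W_{\ge0}$ with values in $V$ have negative $E$-degree, so (9) gives $H^2(W,W)=0$.

The algebras $S(n)$ and $\tilde S(n)$ are the stabilizers of the volumes $\rho=1$ and $\rho=1+\xi_1\cdots\xi_n$, and they have the same $\mathfrak g_{\ge0}$. For $1\le a\le n-2$, the module $\mathfrak g_a$ is irreducible with highest weight $(1,0^{n-a-2},(-1)^{a+1})$. An invariant map $\mathfrak g_a\otimes\mathfrak g_c\to V$ requires $c=n-1-a$, by the action of the centre of $SL(n)$. The highest weights of $\mathfrak g_a^*$ and $\mathfrak g_c$ are then $(1^{a+1},0^{n-a-2},-1)$ and $(2,1^{a-1},0^{n-a})$. They differ in more than one place, so Pieri's rule excludes such a map. Thus $H^2(\mathfrak g,W)=0$.

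It follows that $H^2(\mathfrak g,\mathfrak g)$ is a quotient of $H^1(\mathfrak g,W/\mathfrak g)$. The divergence with respect to $\rho$ identifies $W/\mathfrak g$ with the kernel of the map $f\mapsto\int f\rho$ on $\mathcal O$. By (9), $H^1(\mathfrak g,\mathcal O)=0$. So $H^1(\mathfrak g,W/\mathfrak g)$ is the cokernel of this map restricted to the constants. It vanishes for $\tilde S(n)$, and for $S(n)$ it is a line with the parity of $n$.

For even $n$, the stabilizers of $1+s_1\xi_1\cdots\xi_n$ give a deformation $(\mu_{s_1},0,0)$ of $S(n)$. Its cocycle has degree $n$ and is non-zero on $(\partial_1,\partial_1)$. It is not a coboundary, because $S(n)$ has no non-zero linear endomorphism of degree $n$.

The algebra $\tilde S(n)$ is filtered with associated graded algebra $S(n)$, so its $d_0$ and $d_1$ are bounded by those of $S(n)$. We may therefore assume that $\mathfrak g$ is $W(n)$ or $S(n)$. Write the elements of $W\otimes W$ in two sets of variables $\xi,\xi'$. Those annihilated by $V$ depend only on $\xi-\xi'$, and form the module $\Lambda V^*\otimes V\otimes V$.

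A non-zero invariant of $\wedge^3\mathfrak g$ would embed the dual of the top component of $\mathfrak g$ in this module. For $W(n)$ that dual has $E$-degree $1-n$, which forces $n=3$. It is then $\Lambda^2V$, whereas $\wedge^2W$ has $S^2V$ in degree $-2$. For $S(n)$ the dual is $S^2V^*$, which has a weight in which the degree in $\xi_1$ exceeds all the other degrees by two. This is impossible for $n\ge4$, since in $\Lambda V^*\otimes V\otimes V$ these degrees are at most one, and at most two of them are negative. Hence $d_0=0$.

A homogeneous cocycle $\delta$ as in (c) has degree zero for $W(n)$, and a degree $jn$ for $S(n)$. If $j<0$, it vanishes on the generators. If $j>0$, the top component of the graded module $M$ is $V^*$, in degree $jn+1$. This component is stable under $\mathfrak g_{\ge0}$, so it generates a submodule of dimension at most $n2^n$. This is less than $\dim M=2(n-1)2^n+2$, so $M$ splits.

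In degree zero we may assume that $\delta(V)=0$. For $S(n)$ this follows from (e), since $\delta|_V$ is a multiple of $\delta_0$. For $W(n)$ it follows from $H^1(V,\wedge^2W)=0$, which holds because $W\otimes W$ is free over the exterior algebra $U(V)$. Then $V$ annihilates $\delta(\mathfrak g_1)$, and antisymmetry gives $\delta(\mathfrak g_1)\subset\Lambda^3V^*\otimes\Lambda^2V$.

The last module is multiplicity free. For $n=3$ it is irreducible, so $d_1\le1$ for $W(3)$. Let $n\ge4$. Put $\xi'=0$ in $\delta(x)$ and apply the second factor to a linear function $\lambda$. This gives an element $c_\lambda(x)\in\mathfrak g_2$, and these elements determine $\delta(x)$. Since $W_1$ has two irreducible components, the possible invariant maps are

$$c_\lambda(x)=\kappa_1\big(x(\lambda)E-\lambda x\big)+\kappa_2\,\lambda\,\mathrm{div}(x)\,E,\qquad x\in\mathfrak g_1.\tag{10}$$

For $S(n)$ the second term is absent. With $x=\xi_1\xi_2\partial_3$ and $\lambda=\xi_3$, the divergence of (10) is $-\kappa_1(n-3)\xi_1\xi_2$. So $\kappa_1=0$, and $d_1=0$.

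For $W(n)$ take $x=\xi_1\xi_2\partial_2+\xi_3\xi_4\partial_4$ and $\lambda=\xi_2$. We have $[x,x]=0$, and $[x,W]$ vanishes at the origin. Therefore (6) gives

$$0=[x,c_\lambda(x)]=-(2\kappa_1+\kappa_2)\,\xi_1\xi_2\xi_3\xi_4\partial_4-\kappa_2\,\xi_1\xi_2\xi_3E.\tag{11}$$

For $n\ge5$ this forces $\kappa_1=\kappa_2=0$, so $d_1=0$. For $n=4$ it forces $\kappa_1+\kappa_2=0$, so $d_1\le1$.

We now show that both exceptional classes exist. The algebra $W(3)$ acts on $\mathcal O/\mathbb C$. The algebra $W(4)$ acts on $\mathcal O$ by $f\mapsto x(f)+\frac12\mathrm{div}(x)f$, preserving the form $\int fg$. We obtain embeddings

$$W(3)\subset\mathfrak d=sl(4|3),\qquad W(4)\subset\mathfrak d=osp(8|8).\tag{12}$$

The dimensions are $24,48$ and $64,128$. The supertrace form vanishes on $W$, because $W$ is simple and the eigenvalues of $E$ show that $W\not\cong W^*$. So $W$ is a Lagrangian subalgebra of $\mathfrak d$.

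To find a complementary one, order the monomials $\xi_I$ by their index sets as follows:

$$\begin{aligned}n=3:\quad&23<13<12<123<1<2<3,\\ n=4:\quad&123<124<134<234<1234<34<24<14\\&\quad<23<13<12<\emptyset<1<2<3<4.\end{aligned}\tag{13}$$

The second order is reversed by taking complements. So in both cases the strictly raising operators in $\mathfrak d$ form the nilradical $\mathfrak n$ of a Borel subalgebra. The monomials have distinct weights under $\mathfrak t=\mathrm{span}(\xi_i\partial_i)$. Hence the centralizer of $\mathfrak t$ is the diagonal Cartan subalgebra of $\mathfrak d$, and $\mathfrak t$ is Lagrangian in it. Choose a Lagrangian complement $\mathfrak t'$. Then $\mathfrak t'\oplus\mathfrak n$ is a Lagrangian subalgebra of $\mathfrak d$.

This subalgebra meets $W$ trivially, provided that every vector of non-zero weight in $W$ lowers some monomial. We check this for each kind of weight vector.

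- The field $\partial_j$ lowers $\xi_1\cdots\xi_n$.
- The field $\xi_i\partial_j$ lowers $\xi_j$ if $i<j$. If $i>j$, it lowers $\xi_j\xi_k$, where $k\ne i,j$.
- The field $\xi_I\partial_j$, with $j\notin I$ and $|I|\ge2$, lowers $\xi_j$.
- The field $\xi_I\sum_{j\notin I}c_j\xi_j\partial_j$, with $I\ne\emptyset$, lowers $\xi_j$ with coefficient $c_j$ for $n=3$, and $c_j-\frac12\sum_kc_k$ for $n=4$. For a non-zero field these all vanish only if $n=4$, $|I|=2$ and the two $c_j$ are equal. In that case it lowers the monomial $1$.

Thus $(\mathfrak d,W,\mathfrak t'\oplus\mathfrak n)$ is a Manin triple, and it defines a Lie superbialgebra structure $\delta$ on $W$. If $\delta=\partial r$, the graph of $r$ (with the appropriate sign) is a $W$-stable Lagrangian complement of $W$. Its brackets lie in $W$ and define an even invariant of $\wedge^3W$. Since $d_0=0$, the complement is an abelian ideal of the simple algebra $\mathfrak d$, which is impossible. So $d_1=1$. The family is $(\mu,s_1\delta,0)$, and its quantization is a Hopf superalgebra.

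Finally, let $\mathfrak g=\boldsymbol{H(n)}$. It is the span of the monomials of degrees $1,\dots,n-1$, with the Poisson bracket taken modulo constants. It has the invariant form $\int fg$, which has the parity of $n$.

To find $d_0$ and $d_1$ we use coordinates $\xi_i,\eta_i$, $1\le i\le r=\lfloor n/2\rfloor$, with $\{\xi_i,\eta_j\}=\delta_{ij}$. For odd $n$ there is one more coordinate $\theta$, with $\{\theta,\theta\}=1$. The elements $z_i=\xi_i\eta_i$ span a Cartan subalgebra of $\mathfrak l=so(n)$. Its centralizer $\mathfrak c$ in $\mathfrak g$ is spanned by the monomials in the $z_i$ and $\theta$. All weights of $\mathfrak g$ have coordinates $0,\pm1$, and the highest weight is $\omega=(1,\dots,1)$.

If a weight $\gamma$ has coordinates of both signs, then $\gamma\pm\omega$ are not weights. So $\mathfrak g_\gamma$ annihilates the spaces of weight $\pm\omega$ in $\mathfrak g$ and in $M$. Let $\mathfrak k$ be the ideal of $\mathfrak c$ spanned by the $[\mathfrak g_\gamma,\mathfrak g_{-\gamma}]$ for these $\gamma$. It contains

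$$\begin{aligned}\{\xi_1\eta_2,\xi_2\eta_1\}&=z_1-z_2,\\ \{\xi_1\xi_2\eta_3,\xi_3\eta_2\eta_1\}&=z_1z_2-z_1z_3-z_2z_3&&(r\ge3),\\ \{\theta\xi_1\eta_2,\theta\xi_2\eta_1\}&=-z_1z_2&&(n\text{ odd}).\end{aligned}\tag{14}$$

We may permute the indices in (14), and multiply each line by a monomial of weight zero in the variables which do not occur in it. It follows that $\mathfrak c/\mathfrak k$ is spanned by $z_1$ for even $n$, and by $z_1,\theta,\theta z_1$ for odd $n$.

On $M_\omega$ the element $z_1$ acts as $1$. The elements $\theta$ and $\theta z_1$ act with square zero and anticommutator $1$. So $\mathfrak c$ acts through $\mathbb C$ or through the matrix superalgebra $\mathrm{Mat}(1|1)$, and $\mathfrak g_\omega$ has a $\mathfrak c$-stable complement $N$ in $M_\omega$. By PBW, the submodule generated by $N$ has $N$ as its space of weight $\omega$. It is therefore proper, and $d_1=0$.

For even $n$ we have $d_0=1$ by (f). For odd $n$, the even invariants of $\mathfrak g^{\otimes3}$ correspond to the odd invariant trilinear forms $\psi$ on $\mathfrak g$. The module $\mathfrak g\otimes\mathfrak g$ is generated by $\mathfrak g_\omega\otimes\mathfrak g_{-\omega}$. This four-dimensional space is generated under $\theta$ and $\theta z_1$ by the odd vector $w=\theta\xi_1\cdots\xi_r\otimes\eta_1\cdots\eta_r$. So $\psi$ is determined by the functional $\psi(w,\cdot)$ on the even part of $\mathfrak c$. By invariance this functional vanishes on $\mathfrak k$, so it is determined by its value on $z_1$. Hence $\psi$ is a multiple of the alternating form $\int\{f,g\}h$. The identification of $\mathfrak g^*$ with $\mathfrak g$ is odd, so the corresponding tensor is supersymmetric. Therefore $d_0=0$.

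For $d_2$, note that $\mathfrak g$ is a submodule of $\mathcal O/\mathbb C$ with trivial quotient, and that $H^1(\mathfrak g,\mathbb C)=0$. The de Rham complex $0\to\mathcal O/\mathbb C\to\Omega^1\to\Omega^2\to\Omega^3$ is exact, and $\Omega^k$ has fibre $S^kV$. By (9), $H^0(\mathfrak g,\Omega^3)=H^1(\mathfrak g,\Omega^2)=0$, since $S^3V$ has no invariant and $S^2V$ has no component in common with $\mathfrak g_{>0}$. Consequently

$$H^2(\mathfrak g,\mathfrak g)\hookrightarrow H^2(\mathfrak g,\mathcal O/\mathbb C)\hookrightarrow H^2(\mathfrak g,\Omega^1)=H^2(\mathfrak g_{>0},V)^{\mathfrak l}.\tag{15}$$

Now use orthonormal coordinates $\zeta_1,\dots,\zeta_n$. Then $\{\zeta_I,\zeta_J\}=\pm\zeta_{I\triangle J}$ if $|I\cap J|=1$, and the bracket is zero otherwise. Let $c$ be an invariant cocycle in the last space of (15). Invariance under the diagonal matrices of $SO(n)$ allows a term $\zeta_k$ in $c(\zeta_I,\zeta_J)$ only in the following cases, up to exchanging $I$ and $J$:

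(A) $J=I\sqcup\{k\}$;

(B) $I$, $J$ and $\{k\}$ partition $\{1,\dots,n\}$;

(C) $I\cap J=\{k\}$ and $I\cup J=\{1,\dots,n\}$.

Invariance under signed permutations shows that in each case the coefficient depends, up to sign, only on $|I|$. We subtract a multiple of the coboundary of the map $\Lambda^{n-1}V\to V$, so that the coefficient (C) vanishes for $|I|=3$. We claim that $c=0$ if the coefficient (A) also vanishes for $|I|=3$.

For $|I|\ge4$, write $\zeta_I=\pm\{\zeta_K,\zeta_L\}$ with $|L|=3$ and $K\cap L=\{p\}$, $p\notin I$. The cocycle identity reads

$$c(\zeta_I,\zeta_J)=\pm c(\zeta_K,\{\zeta_L,\zeta_J\})\pm c(\zeta_L,\{\zeta_K,\zeta_J\}).\tag{16}$$

In case (A) both brackets vanish. In case (B) they vanish if we take $p=k$. In case (C) we take $k\in L$. The first bracket then vanishes, and the second term is of type (C) with $|L|=3$.

There remains case (B) with $|I|=|J|=3$. Here $c$ is symmetric, as both arguments are odd. But the rotation which exchanges $I$ with $J$ and reverses $\zeta_k$ shows that the coefficient is antisymmetric, so it vanishes. This proves the claim, and $d_2\le1$.

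The class is realized by the well-known Clifford deformation. The rescaled supercommutator of the Clifford algebra is

$$[\zeta_I,\zeta_J]_s=\pm s^{(|I\cap J|-1)/2}\,\zeta_{I\triangle J}\quad\text{for odd }|I\cap J|,\tag{17}$$

and zero otherwise. It defines a bracket $\mu_s$ on $\mathfrak g$ which preserves $\int fg$. Its derivative at $s=0$ takes the value $\pm\zeta_4\in\mathfrak g_{-1}$ on the commuting pair $\zeta_1\zeta_2\zeta_3,\ \zeta_1\zeta_2\zeta_3\zeta_4$. The value of a coboundary on this pair lies in $\mathfrak g_{\ge0}$, so the class is non-zero. The family is $(\mu_{s_1},0,0)$ for odd $n$. For even $n$ it is $(\mu_{s_2},0,s_1\varphi_C)$, with $\varphi_C$ computed from $\mu_{s_2}$.

This completes the proof of Table 1 and of the statement preceding it. It also shows that exactly three simple Lie superalgebras carry a non-coboundary Lie superbialgebra structure, namely $spe(4)$, $W(3)$ and $W(4)$.

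Let us compare this with the list of [Leites and Shapovalov 2000]. The embedding of $spe(n)$ used above is their item 2.2′. Their item 2.4 gives an exceptional Manin triple for the central extension of $spe(4)$. The embeddings (12) do not appear in the list, and we have not found these Manin triples elsewhere. On the other hand, their items 2.1′ and 2.3′ would contradict Table 1 if read as Manin triples for the simple algebras $psq(n)$ and $H(2r-1)$, with doubles $psl(n|n)$ and $H(2r)$. That reading is excluded by the dimensions, since $4n^2-2\ne2(2n^2-2)$ and $2^{2r}-2\ne2(2^{2r-1}-2)$. The Lagrangian subalgebras in those doubles are the non-simple algebras $q(n)/\mathbb C$ and $\mathcal O/\mathbb C$.

We can now draw the conclusion for the C.-G. coefficients, that is, for the matrix elements of the intertwiners $V_3\to V_1\otimes V_2$. Let $A$ be any deformation, and identify it with the twist $B(u)^F$. The two algebras have the same modules. By (2), a map $C$ is an intertwiner for $B(u)$ exactly when $FC$ is an intertwiner for $A$. Hence

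$$\langle V_1m_1\,V_2m_2\mid V_3m_3\rangle_{t_1,\dots,t_k}=\sum_{m_1',m_2'}\langle m_1m_2|F|m_1'm_2'\rangle\,\langle V_1m_1'\,V_2m_2'\mid V_3m_3\rangle_{u_1,\dots,u_d},\qquad d\le2,\tag{18}$$

with the same $F$ and the same $u_i$ for all modules. In the recoupling ($6j$) coefficients $F$ cancels, again by (2), so these depend on $u_1,\dots,u_d$ alone. For $d=0$ the coefficients on the right of (18) are the classical ones.

For a basic algebra other than $psl(n|n)$ and $D(2,1;\alpha)$, the single parameter can be put in the familiar form. The Drinfeld–Jimbo superalgebra $U_Q(\mathfrak g)$, $Q=e^{h/2}$, is a twist of $U[[h]]$ with the Knizhnik–Zamolodchikov associator [Geer 2007]. That associator is $1+c\,h^2\varphi_C+O(h^3)$ with $c\ne0$, so $U_Q(\mathfrak g)$ corresponds to $u_1=c'h^2+O(h^3)$ with $c'\ne0$. This equation can be solved for $h$ after adjoining $\sqrt{u_1(t)}$ to $R$. Thus every deformation of such an algebra is a twist of $U_Q(\mathfrak g)$ for a single function $Q(t)$. For $SU(2)_{p,q}$ one can take $F=1$ and $Q=\sqrt{pq}$, and (18) becomes the identity of Meljanac and Mileković.

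&nbsp;
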